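\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[letterpaper, margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rmk}[theorem]{Remark}

\def\T{\mathbb T}
\def\N{\mathbb N}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\les{\lesssim}
\def\ges{\gtrsim}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Dispersive PDE on oblique lines]{A short proof of the dimension bounds for dispersive equations on oblique lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Erdo\u{g}an and Shakan on the H\"older regularity and the fractal dimension of solutions to periodic dispersive PDE along oblique lines. The lower bound for the dimension comes from a Cantor--Lebesgue argument in space--time, and the regularity from comparing a Weyl sum with one of its translates. Beyond basic real analysis we use only Dirichlet's approximation theorem and Weyl's inequality.
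\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\omega$ be a polynomial of degree $d\geq 2$ with integer coefficients, and let $L_\omega$ be the Fourier multiplier with symbol $\omega$. We are concerned with the initial value problem
$$
\left\{\begin{array}{l}
iu_t+L_\omega u=0,\quad t\in\R,\ \ x\in\R/(2\pi\Z),\\
u(0,\cdot)=g,
\end{array}\right.
$$
whose solution is
\begin{equation}\label{eq:sol}
u(t,x)=e^{itL_\omega}g(x)=\lim_{N\to\infty}\sum_{|n|\leq N}\widehat g(n)e^{it\omega(n)+inx}.
\end{equation}
The choices $\omega(n)=-n^2$ and $\omega(n)=n^3$ give the Schr\"odinger and Airy equations.

When $g$ is a step function, $u$ is typically very rough. Berry and Klein \cite{BK} observed this in their model of the Talbot effect, and Berry \cite{Be} predicted the fractal dimensions of the graphs along various lines in space--time. Oskolkov \cite{Os} proved that $u$ is continuous in $x$ when $\frac t{2\pi}$ is irrational. For the Schr\"odinger equation, Rodnianski \cite{Ro} showed that the dimension is $\frac32$ at almost every fixed time. Oblique lines are the subject of the main theorem of Erdo\u{g}an and Shakan \cite[Theorem 1.1]{ES}, which we reprove here:

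\begin{theorem}\label{thm:main}
Let $g$ be a non--constant step function and let\footnote{The statement in \cite{ES} reads $r\in\Q$, and the proof there is for $r\neq0$. The lower bound fails for the horizontal lines $r=0$, by \cite{Ro}. Our proof of the other assertions includes $r=0$.} $r\in\Q\setminus\{0\}$. For a.e.~$c\in\R$ the limit \eqref{eq:sol} exists uniformly on the line $t=c-rx$, and
$$
f(x)=u(c-rx,x)
$$
belongs to $C^\alpha$ for every $\alpha<\frac1{d(2^d+1)}$. Moreover, over every compact interval of positive length, the larger of the dimensions of the graphs of $\Re f$ and $\Im f$ lies in
$$
\Big[2-\frac1{2d},\ 2-\frac1{d(2^d+1)}\Big].
$$
\end{theorem}

The lower bound is stated in \cite{ES} for a full period of $f$; our argument gives it on every interval at no extra cost.

In \cite{ES} the lower bound is proved by Fourier analysis on the line itself. There the frequencies are $n-r\omega(n)$, and they may coincide. That proof needs a fourth moment estimate based on the divisor bound, a separate argument to exclude cancellation between equal frequencies, interpolation between Littlewood--Paley estimates, and a theorem of Deliu and Jawerth \cite{DJ} on Besov spaces. We avoid all four steps. We work with the increments of $u$ on the space--time torus, where the frequencies $(\omega(n),n)$ are distinct, and pass to lines at the end by Fubini's theorem.

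For the regularity we keep the first step of \cite[Proposition 3.3]{ES}, in which Weyl's inequality disposes of the times whose rational approximation has a large denominator. The other times are treated in \cite{ES} by partial summation, a splitting into residue classes, a rational approximation to $x$, and an argument excluding the case left over. We replace this by a single inequality, Lemma~\ref{lem:shift}.

Our Lemma~\ref{lem:CL} adapts the Cantor--Lebesgue theorem of Cooke \cite{Co} and Zygmund \cite{Zy} from circles to the graph of $\omega$. Zygmund's method was applied to this curve by Niu, Wang and Xiang \cite[Section 2]{NWX}, who proved a stronger, quantitative statement for use in control theory. Fourth moments of increments were used to bound dimensions by Chamizo and C\'ordoba \cite{CC}, and Ataei \cite{At} obtained local dimension results at fixed times from the equidistribution of high frequency energy. Lemma~\ref{lem:shift} is modeled on the usual telescoping evaluation of a geometric series. The passage from exponential sums to H\"older continuity is standard, see e.g.~\cite{CH}.

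Better H\"older exponents are now known in several cases, by heavier methods, and we do not recover them. Brandes, Parsell, Poulias, Shakan and Vaughan \cite{BPPSV} reached $\frac18$ and $\frac1{12}$ for the Schr\"odinger and Airy equations through refined asymptotics for Weyl sums. Chen and Shparlinski \cite{CS} improved the exponent for $d\geq5$ using mean value theorems of Vinogradov type. See also \cite{BCS} for quadratic sums. These works do not address the lower bound.

\subsection{Notation}
\begin{itemize}
\item From now on we divide $t$, $x$ and $c$ by $2\pi$, which changes neither slopes, H\"older exponents nor dimensions. Thus $\T=\R/\Z$, $e(\theta)=e^{2\pi i\theta}$, and $u=\sum_n\widehat g(n)e(t\omega(n)+nx)\in L^2(\T^2)$.
\item The distance from $\theta$ to $\Z$ is $\|\theta\|$, so that $4\|\theta\|\leq|e(\theta)-1|\leq2\pi\|\theta\|$.
\item We set $\sigma=\frac1{2^d+1}$ and $\lambda(n)=n-r\omega(n)$.
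\item Dimension means upper box dimension, $\limsup_{h\to0}\log\mathcal N(E,h)/\log\frac1h$, where $\mathcal N(E,h)$ is the least number of discs of radius $h$ that cover $E$.
\item The symbols $\les$, $\ges$ and $\sim$ hide positive constants, which may depend on $\omega$, $g$ and the line. An estimate $A\les B^{a+}$ stands for $A\les_\epsilon B^{a+\epsilon}$ for all $\epsilon>0$.
\end{itemize}

\section{Overview and reduction to increments}

Let $b_\nu\neq0$ be the jumps of $g$, located at finitely many distinct points $y_\nu$ of $\T$. There is at least one jump, and integration by parts gives
\begin{equation}\label{eq:ghat}
\widehat g(n)=\frac1{2\pi in}\sum_\nu b_\nu e(-ny_\nu),\qquad n\neq0.
\end{equation}
A step of length $h$ along the line multiplies the $n^{\text{th}}$ term of $u$ by $e(h\lambda(n))$, so it is the terms with $|n|\ges h^{-1/d}$ that feel the step. Their $L^2(\T^2)$ norm is about $h^{\frac1{2d}}$, and we will see that the increments reach this size at almost every point. Their supremum on almost every line is at most about $h^{\frac\sigma d}$. The following elementary lemma turns these two facts into bounds for the dimension.

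\begin{lemma}\label{lem:box}
Let $\phi:[a,b]\to\R$ be continuous, let $D$ be the dimension of its graph, and let $0<s<1$.\\
i) If $\phi\in C^s$, then $D\leq2-s$.\\
ii) If $D<2-s$ and $h_j>0$ decreases geometrically, then $\phi(x+h_j)-\phi(x)=o(h_j^s)$ for a.e.~$x\in[a,b]$.
\end{lemma}

\begin{proof}
Cut $[a,b]$ into consecutive intervals $I_m$ of length $h$, the last possibly shorter. By the intermediate value theorem, the part of the graph $G$ above $I_m$ projects onto a vertical segment of length $\osc_{I_m}\phi$. Hence
$$
\mathcal N(G,h)\sim\sum_m\big(1+h^{-1}\osc_{I_m}\phi\big),
$$
which gives i). If $D<2-s$, then for some $\epsilon>0$ and all small $h$,
$$
\int_a^{b-h}|\phi(x+h)-\phi(x)|\,dx\leq2h\sum_m\osc_{I_m}\phi\les h^2\mathcal N(G,h)\les h^{s+\epsilon}.
$$
Thus the functions $h_j^{-s}|\phi(x+h_j)-\phi(x)|\chi_{[a,b-h_j]}(x)$ have summable integrals, and so tend to zero a.e.
\end{proof}

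\section{Results on oblique lines}

Theorem~\ref{thm:main} will follow from Proposition~\ref{prop:lower} and Corollary~\ref{cor:holder}, which are proved independently of each other.

\subsection{The lower bound}
We begin with the Cantor--Lebesgue lemma.

\begin{lemma}\label{lem:CL}
Let $v_j(t,x)=\sum_n a_j(n)e(t\omega(n)+nx)$, where $\sum_n|a_j(n)|^2=1$ for each $j$ and $\lim_{j\to\infty}a_j(n)=0$ for each $n$. Then the set of points of $\T^2$ at which $v_j\to0$ has measure zero.
\end{lemma}

\begin{proof}
The Fourier coefficient of $|v_j|^2$ at $(\tau,m)\in\Z^2$ is
$$
\sum_{n:\ \omega(n+m)-\omega(n)=\tau}a_j(n+m)\overline{a_j(n)}.
$$
For $m=0$ this is $1$ if $\tau=0$, and $0$ otherwise. For $m\neq0$ the polynomial $\omega(n+m)-\omega(n)$ has degree $d-1\geq1$. The sum then runs over at most $d-1$ values of $n$, which do not depend on $j$, so it tends to zero. By Parseval and Cauchy--Schwarz we also get
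$$
\big\||v_j|^2\big\|_{L^2(\T^2)}^2\leq1+(d-1)\sum_{m,n}|a_j(n+m)|^2|a_j(n)|^2=d.
$$
Therefore $|v_j|^2\to1$ weakly in $L^2(\T^2)$. If $v_j\to0$ on a set of positive measure, then by Egorov's theorem $v_j\to0$ uniformly on a set $E$ with $|E|>0$. This contradicts $\int_E|v_j|^2\to|E|$.
\end{proof}

\begin{prop}\label{prop:lower}
Let $r\in\R\setminus\{0\}$. There is an $\eta>0$ such that, with $h_j=\eta2^{-dj}$,
$$
\limsup_{j\to\infty}\ h_j^{-\frac1{2d}}\,\big|u(t-rh_j,x+h_j)-u(t,x)\big|>0\qquad\text{for a.e. }(t,x).
$$
\end{prop}

\begin{proof}
The increment in question is
$$
w_j(t,x)=\sum_n\widehat g(n)\big(e(h_j\lambda(n))-1\big)e(t\omega(n)+nx).
$$
Put $N=2^j$. Since $r\neq0$, we have $|\lambda(n)|\sim n^d$ for large $n$. So if $\eta$ is small enough, then $1\les|h_j\lambda(n)|\leq\frac12$ for $N<n\leq2N$ and all large $j$. By Parseval and \eqref{eq:ghat}, for large $j$,
$$
\|w_j\|_{L^2(\T^2)}^2\ges\frac1{N^2}\sum_{N<n\leq2N}\Big|\sum_\nu b_\nu e(-ny_\nu)\Big|^2=\frac{N\sum_\nu|b_\nu|^2+O(1)}{N^2}\ges h_j^{\frac1d}.
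$$
The equality holds because the cross terms are bounded geometric sums, as in Wiener's theorem on jumps. On the other hand, for fixed $n$ the $n^{\text{th}}$ coefficient of $w_j$ is $O_n(h_j)=o(h_j^{1/(2d)})$. Hence Lemma~\ref{lem:CL} applies to $v_j=w_j/\|w_j\|_{L^2(\T^2)}$, and gives $\limsup_j|v_j|>0$ a.e.
\end{proof}

\subsection{Exponential sums and the upper bound}
Let
$$
S_N(t,x)=\sum_{n=1}^Ne(t\omega(n)+nx).
$$

\begin{lemma}\label{lem:shift}
Fix $k,\ell\in\Z$. Uniformly in $t,x\in\R$ and $m,N\in\N$,
$$
|S_N(t,x)|\,\|m(\ell t+kx)\|\les m+N^d\|mt\|.
$$
\end{lemma}

\begin{proof}
This is trivial if $m>N$, so let $m\leq N$, and write $z_n=e(t\omega(n)+nx)$. For $1\leq n\leq N$, the number $\omega(n+m)-\omega(n)$ is $m$ times an integer of size $O(N^{d-1})$. Hence
$$
z_{n+m}=e(mx)z_n+O\big(N^{d-1}\|mt\|\big).
$$
Summing over $n$, and using $\sum_{n=1}^Nz_{n+m}=S_N+O(m)$, we obtain
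$$
|S_N|\,\|mx\|\les|(1-e(mx))S_N|\les m+N^d\|mt\|.
$$
The lemma follows since $\|m(\ell t+kx)\|\leq|\ell|\,\|mt\|+|k|\,\|mx\|$ and $|S_N|\leq N$.
\end{proof}

We use two classical results, Lemmas 2.1 and 2.4 of \cite{Va}. Dirichlet's theorem states that for real $\theta$ and $X\geq1$ there are coprime integers $a,q$ with $1\leq q\leq X$ and $|q\theta-a|\leq1/X$. Weyl's inequality states that if $P(n)=\theta n^d+\dots$ is a real polynomial, $(a,q)=1$ and $|\theta-\frac aq|\leq q^{-2}$, then
\begin{equation}\label{eq:weyl}
\Big|\sum_{n=1}^Ne(P(n))\Big|\les N^{1+}\big(q^{-1}+N^{-1}+qN^{-d}\big)^{2^{1-d}},
\end{equation}
with a constant independent of $P$, $a$ and $q$.

Call $\gamma\in\R$ \emph{Diophantine} if it is irrational and $\|m\gamma\|^{-1}\les m^{1+}$ for $m\in\N$. Almost every $\gamma$ is Diophantine by the Borel--Cantelli lemma, since the set of $\gamma\in\T$ with $\|m\gamma\|<m^{-1-\epsilon}$ has measure at most $2m^{-1-\epsilon}$.

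\begin{prop}\label{prop:sum}
Let $k,\ell\in\Z$ and let $\gamma$ be Diophantine. Then $|S_N(t,x)|\les N^{1-\sigma+}$, uniformly on the line $\ell t+kx=\gamma$.
\end{prop}

\begin{proof}
Let $A$ be the leading coefficient of $\omega$, and put $Q=N^{2^{d-1}\sigma}$, so that
$$
Q^2=N^{1-\sigma}=NQ^{-2^{1-d}}.
$$
Choose coprime $a,q$ with $1\leq q\leq N^d/Q$ and $|qAt-a|\leq Q/N^d$. If $q>Q$, then \eqref{eq:weyl} with $\theta=At$ gives $|S_N|\les N^{1+}Q^{-2^{1-d}}$. If $q\leq Q$, then Lemma~\ref{lem:shift} with $m=|A|q$ gives $|S_N|\les Q\|m\gamma\|^{-1}\les Q^{2+}$.
\end{proof}

\begin{cor}\label{cor:holder}
Let $r=k/\ell$ with $k\in\Z$ and $\ell\in\N$. Suppose that each of the numbers $\ell c-ky_\nu$ is Diophantine. Then the series for $f(x)=u(c-rx,x)$ converges uniformly, and $f\in C^{s/d}$ for every $s\in(0,\sigma)$.
\end{cor}

\begin{proof}
By \eqref{eq:ghat}, apart from the smooth term $n=0$, the series for $f$ is a finite linear combination of the series
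$$
F(x)=\sum_{n\geq1}\frac{z_n(x)}n,\qquad z_n(x)=e\big((c-rx)\omega(\pm n)\pm n(x-y_\nu)\big).
$$
Proposition~\ref{prop:sum}, applied with $\omega(\pm n)$, $\pm k$ and $\gamma=\ell c-ky_\nu$ at the point $(c-rx,\pm(x-y_\nu))$, shows that $|\sum_{n=1}^Nz_n(x)|\les N^{1-s}$ uniformly in $x$. Let $F_N$ be the $N^{\text{th}}$ partial sum of $F$. Summation by parts shows that $F_N$ converges uniformly, and that
$$
|F-F_N|\les N^{-s},\qquad |F_N'|=2\pi\Big|\sum_{n=1}^N\frac{\lambda(\pm n)}n\,z_n\Big|\les N^{d-s}.
$$
In the second bound we used that $\lambda(\pm n)/n$ is $O(n^{d-1})$ and has consecutive differences $O(n^{d-2})$. For $0<h\leq1$ and $N=\lceil h^{-1/d}\rceil$ we conclude that
$$
|F(x+h)-F(x)|\les N^{-s}+hN^{d-s}\les h^{s/d}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The hypothesis of Corollary~\ref{cor:holder} holds for a.e.~$c$. This gives the convergence and the H\"older regularity, and Lemma~\ref{lem:box} i) gives the upper bound for the dimension.

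The map $(c,x)\mapsto(c-rx,x)$ preserves Lebesgue measure. So the pointwise limit \eqref{eq:sol} exists a.e.~in the plane, and it agrees a.e.~with the limit in $L^2(\T^2)$. By Proposition~\ref{prop:lower} and Fubini's theorem, for a.e.~$c$ we have
\begin{equation}\label{eq:rough}
\limsup_{j\to\infty}\ h_j^{-\frac1{2d}}|f(x+h_j)-f(x)|>0\qquad\text{for a.e. }x\in\R.
\end{equation}
By Lemma~\ref{lem:box} ii), there is then no interval of positive length over which the graphs of $\Re f$ and $\Im f$ both have dimension less than $2-\frac1{2d}$.
\end{proof}

\begin{rmk}
Adding a $C^\beta$ function with $\beta>\frac1{2d}$ to $f$ affects neither \eqref{eq:rough} nor the H\"older bound. It is shown in \cite{ES}, by smoothing estimates that we do not reprove, that the Wick ordered cubic NLS and the KdV evolutions differ from the linear ones by functions that are locally $C^\beta_{t,x}$ for all $\beta<\frac12$ and $\beta<\frac13$, respectively. Given those estimates, the proof above also yields \cite[Theorems 1.2 and 1.3]{ES}.
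\end{rmk}

\begin{thebibliography}{BPPSV}

\bibitem[At]{At} M.~Ataei, {\it Fractality of the Schr\"odinger density for rough data}, preprint 2026, arXiv:2608.22547.

\bibitem[BCS]{BCS} R.~C.~Baker, C.~Chen, and I.~E.~Shparlinski, {\it Bounds on the norms of maximal operators on Weyl sums}, arXiv:2107.13674.

\bibitem[Be]{Be} M.~V.~Berry, {\it Quantum fractals in boxes}, J. Phys. A: Math. Gen. 29 (1996), 6617--6629.

\bibitem[BeKl]{BK} M.~V.~Berry and S.~Klein, {\it Integer, fractional and fractal Talbot effects}, J. Mod. Optics 43 (1996), 2139--2164.

\bibitem[BPPSV]{BPPSV} J.~Brandes, S.~T.~Parsell, C.~Poulias, G.~Shakan, and R.~C.~Vaughan, {\it On generating functions in additive number theory, II: Lower-order terms and applications to PDEs}, arXiv:2001.05629.

\bibitem[ChCo]{CC} F.~Chamizo and A.~C\'ordoba, {\it Differentiability and dimension of some fractal Fourier series}, Adv. Math. 142 (1999), 335--354.

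\bibitem[ChSh]{CS} C.~Chen and I.~E.~Shparlinski, {\it Hybrid bounds on two-parametric family Weyl sums along smooth curves}, arXiv:2003.02419.

\bibitem[ChHi]{CH} E.~K.~Chrontsios Garitsis and A.~J.~Hildebrand, {\it H\"older continuity and dimensions of fractal Fourier series}, arXiv:2208.09806.

\bibitem[Co]{Co} R.~Cooke, {\it A Cantor--Lebesgue theorem in two dimensions}, Proc. Amer. Math. Soc. 30 (1971), 547--550.

\bibitem[DeJa]{DJ} A.~Deliu and B.~Jawerth, {\it Geometrical dimension versus smoothness}, Constr. Approx. 8 (1992), 211--222.

\bibitem[ErSh]{ES} M.~B.~Erdo\u{g}an and G.~Shakan, {\it Fractal solutions of dispersive partial differential equations on the torus}, Selecta Math. (N.S.) 25 (2019), arXiv:1803.00674.

\bibitem[NWX]{NWX} J.~Niu, M.~Wang, and S.~Xiang, {\it The periodic KdV with control on space-time measurable sets}, preprint 2025, arXiv:2507.13740.

\bibitem[Os]{Os} K.~I.~Oskolkov, {\it A class of I.~M.~Vinogradov's series and its applications in harmonic analysis}, in: Progress in approximation theory, Springer Ser. Comput. Math. 19, Springer, New York, 1992, pp. 353--402.

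\bibitem[Ro]{Ro} I.~Rodnianski, {\it Fractal solutions of the Schr\"odinger equation}, Contemp. Math. 255 (2000), 181--187.

\bibitem[Va]{Va} R.~C.~Vaughan, {\it The Hardy--Littlewood method}, Cambridge Tracts in Mathematics 80, Cambridge University Press, 1981.

\bibitem[Zy]{Zy} A.~Zygmund, {\it A Cantor--Lebesgue theorem for double trigonometric series}, Studia Math. 43 (1972), 173--178.

\end{thebibliography}

\end{document}
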